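\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Local first passage probabilities via the increments of the maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_{x}$ be the first passage time above $x\geq 0$ of an asymptotically
stable random walk with norming sequence $c_{n}$. Doney \cite{d} found
uniform asymptotics for $P(T_{x}=n)$ when $x/c_{n}$ tends to zero, is of
order one, or tends to infinity. We give a short proof of all three results.
It uses no limit theorem for conditioned walks and treats lattice and
non-lattice walks together. The case $x=0$, due to Vatutin and Wachtel
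\cite{vw}, is proved along with the rest, and the extra hypothesis in the
third region is weakened.
\end{abstract}

\section{Introduction}

Let $S$ be a random walk on the line, let $T_{x}$ be the first time it
exceeds $x\geq 0$, and put $T=T_{0}$. Suppose that
$S_{\lfloor nt\rfloor }/c_{n}$ converges to a stable process with index
$\alpha $ and positivity parameter $\rho \in (0,1)$. The probability
$P(T_{x}=n)$ then behaves differently in the three regions
\begin{equation*}
\begin{array}{ll}
A: & x/c_{n}\rightarrow 0, \\
B: & x/c_{n}\text{ stays in a compact subset of }(0,\infty ), \\
C: & x/c_{n}\rightarrow \infty .
\end{array}
\end{equation*}
Eppel \cite{epp} studied the finite variance case, Vatutin and Wachtel
\cite{vw} dealt with $x=0$, and Doney \cite{d} obtained uniform estimates in
each region. Doney and Rivero \cite{dr} proved the analogues of the first
two for L\'{e}vy processes. For walks with a moment of order greater than
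two there are more recent results of Grama and Xiao \cite{gx}.

The proof in \cite{d} is the only one of the full theorem that we know of.
It conditions on the position just before passage, and so it needs the local
behaviour of the killed walk right up to the barrier. This is derived, in
four ranges of the initial and final positions, from the conditional local
limit theorems of \cite{vw}. The argument also uses convergence to the stable
meander, several identities for stable processes, and local large deviation
theorems for free and conditioned walks (see \cite{dj}). The cases
$\alpha \rho <1$ and $\alpha \rho =1$ need different proofs, and non-lattice
walks need further work.

Here the position before passage is never estimated locally. If $M$ is the
running maximum of $S$, then
\begin{equation}
T_{x}=n\quad \text{if and only if}\quad x\in \lbrack M_{n-1},M_{n}).
\label{key}
\end{equation}
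The length of this random interval decreases stochastically with $n$, and it
follows easily that its mean, after truncation at $c_{n}$, is $O(c_{n}/n)$.
Together with the ordinary local limit theorem, this shows that inserting or
deleting $o(n)$ steps in the middle of the path has a negligible effect on
$P(T_{x}=n)$. We may therefore differentiate the asymptotics of the tail of
$T_{x}$, and this settles $A$ and $B$ at once. In region $C$ the same
interval controls the effect of a large jump before time $n$, and an
induction on $n$ does the rest.

Several of the devices we use are borrowed. Passing from integral to local
estimates by applying the unconditional local limit theorem to a short piece
of the path is the method of Denisov and Wachtel \cite[Section 6]{dw},
\cite[Section 7]{dw2}, who use it for the position of the killed walk.
Differentiating under a condition of slow oscillation is a classical
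Tauberian argument, see \cite[Section 1.7]{bgt}, and the time reversal in
Lemma \ref{incr} is the usual duality. Inequality (\ref{late}) is the discrete
form of a step in Kwa\'{s}nicki, Ma\l ecki and Ryznar
\cite[Theorem 3.1]{kmr}, who follow \cite[Lemma VI.21]{jb}. The stopping
argument in region $C$ is modelled on Hoffmann-J\o rgensen's inequality
\cite{hj}. What appears to be new is the use of (\ref{key}) to establish slow
oscillation in time and to control early large jumps.

Section 2 contains the theorem. Section 3 lists the classical facts that we
quote, proves the lemmas and states the differentiation principle. That
principle is proved in Section 4, and the theorem in Section 5.

\section{Results}

\textbf{Notation.} As in \cite{d}, we call $S$ an asymptotically stable random
walk (a.s.r.w.) when the following conditions hold.

\begin{itemize}
\item $S_{0}=0$ and $S_{n}=X_{1}+\cdots +X_{n}$, where the $X_{r}$ are
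independent copies of a variable $X$. We put $\overline{F}(y)=P(X>y)$.

\item Either $X$ is not concentrated on any set $a+h\mathbb{Z}$ (the
non-lattice case), or it is integer-valued and not concentrated on such a set
with $h>1$ (the lattice case).

\item For some positive increasing sequence $c_{n}$, the processes
$(S_{\lfloor nt\rfloor }/c_{n},t\geq 0)$ converge weakly to a stable process
$Y$ of index $\alpha \in (0,2]$, with $\rho =P(Y_{1}>0)\in (0,1)$.
\end{itemize}

Put $\eta =1/\alpha $, $M_{n}=\max_{0\leq r\leq n}S_{r}$,
$T_{x}=\min \{n\geq 1:S_{n}>x\}$ and $L(n)=n^{\rho }P(T>n)$. The strict
ascending ladder times and heights are $(\tau _{i},H_{i})$, with
$\tau _{0}=H_{0}=0$, and $U(x)=\sum_{i\geq 0}P(H_{i}\leq x)$. For $y>0$ let
$h_{y}(\cdot )$ be the continuous density of
$\sigma _{y}=\inf \{t:Y_{t}>y\}$. Its existence is known (see \cite{ds}), and
will also come out of our proof. The letter $C$ in a formula stands for a
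finite positive constant that depends only on the law of $X$ and the norming
sequence, and need not be the same at each occurrence.

\begin{theorem}
\label{main}Let $S$ be an a.s.r.w. and let $n\rightarrow \infty $.

(A) Uniformly in $x\geq 0$ as $x/c_{n}\rightarrow 0$,
\begin{equation}
P(T_{x}=n)\sim U(x)P(T=n)\sim \rho U(x)n^{-\rho -1}L(n).  \label{tA}
\end{equation}

(B) For each $D>1$, uniformly in $x/c_{n}\in \lbrack D^{-1},D]$,
\begin{equation}
P(T_{x}=n)\sim n^{-1}h_{x/c_{n}}(1).  \label{tB}
\end{equation}

(C) Suppose also that $\alpha \rho <1$ and
\begin{equation}
P(y<X\leq y+1)\leq C\overline{F}(y)/y\quad \text{for }y\geq 1.  \label{H}
\end{equation}
Then, uniformly as $x/c_{n}\rightarrow \infty $,
\begin{equation}
P(T_{x}=n)\sim \overline{F}(x).  \label{tC}
\end{equation}
\end{theorem}

\begin{remark}
In \cite{d}, part (C) is proved under the assumption that
$p(y)=P(X\in \lbrack y,y+\Delta ))$ is regularly varying, with $y$ and
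$\Delta $ integers in the lattice case. This assumption, for a single
$\Delta >0$, implies (\ref{H}). Indeed, for large $y$ the uniform convergence
theorem for regularly varying functions gives
\begin{equation*}
\overline{F}(y)\geq \sum_{1\leq i\leq y/\Delta }p(y+i\Delta )\geq yp(y)/C.
\end{equation*}
Covering a unit interval by boundedly many intervals of length $\Delta $
gives (\ref{H}) for large $y$, and for bounded $y$ it is trivial. So Theorem
\ref{main} contains the main theorem of \cite{d}.
\end{remark}

\begin{remark}
Each statement of uniformity is equivalent to the validity of the estimate
along every sequence $x=x(n)$ in the region concerned, and this is how we
prove it. We allow real $x$ in the lattice case too.
\end{remark}

\section{Preliminaries}

From now on $S$ is an a.s.r.w. Apart from basic properties of regular
variation, we quote only the following classical facts.

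\begin{enumerate}
\item[(F1)] The sequence $c_{n}$ is regularly varying of index $\eta $, the
process $Y$ is self-similar with exponent $\eta $, and $M_{n}/c_{n}$ converges
in law to $\overline{Y}=\sup_{t\leq 1}Y_{t}$. We have
$0<\overline{Y}<\infty $ a.s., positivity following from $\rho >0$ and
Blumenthal's zero-one law.

\item[(F2)] (Gnedenko and Stone; see \cite[Section 8.4]{bgt} and \cite{st}.)
The density $f$ of $Y_{1}$ is continuous and vanishes at infinity, and
\begin{equation*}
\sup_{y\in \mathbb{R}}\left\vert c_{m}P(y<S_{m}\leq y+\Delta )-\Delta
f(y/c_{m})\right\vert \rightarrow 0\quad \text{as }m\rightarrow \infty .
\end{equation*}
Here $\Delta =1$ in the lattice case, and otherwise $\Delta $ is any fixed
positive number.

\item[(F3)] (Rogozin \cite{rog}.) The function $L$ is slowly varying.

\item[(F4)] If $\alpha \rho <1$, then $\overline{F}$ is regularly varying of
index $-\alpha $ and $n\overline{F}(c_{n})\rightarrow \kappa \in (0,\infty )$;
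see \cite[Section 8.3]{bgt}. If $\alpha \rho =1$, then $Y$ has no positive
jumps and $\sigma _{y}$ has a one-sided stable law of index $\eta <1$
\cite[Theorem VII.1]{jb}. Such a law has a continuous density which is strictly
positive on $(0,\infty )$ \cite[Chapter 2]{z}.
\end{enumerate}

We measure the size of an interval of length $\ell \geq 0$ on the scale
$a>0$ by
\begin{equation*}
w(\ell ,a)=\min (\lceil \ell \rceil /a,1),
\end{equation*}
where $\lceil \ell \rceil $ is the least integer not less than $\ell $. Note
that $w(0,a)=0$. The first lemma puts (F2) in the form we need.

\begin{lemma}
\label{llt}Let $I=(u,v]$ range over all bounded intervals of this form, and
put $|I|=v-u$.

(i) For all $m\geq 1$ we have $P(S_{m}\in I)\leq Cw(|I|,c_{m})$.

(ii) If $m\rightarrow \infty $ and $m^{\prime }/m\rightarrow 1$ then, with
$o(1)$ not depending on $I$,
\begin{equation*}
d(I):=|P(S_{m^{\prime }}\in I)-P(S_{m}\in I)|\leq o(1)\,w(|I|,c_{m}).
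\end{equation*}
\end{lemma}

\begin{proof}
For (i), cover $I$ by $\lceil |I|\rceil $ unit intervals and use (F2).

For (ii), the distribution functions of $S_{m}/c_{m}$ and
$S_{m^{\prime }}/c_{m}$ converge uniformly to the same continuous limit, so
$\sup_{I}d(I)\rightarrow 0$. It remains to show that
$c_{m}d(I)/\lceil |I|\rceil \rightarrow 0$ uniformly over non-empty $I$.
Since $f$ is continuous and vanishes at infinity,
$\sup_{y}|f(y/c_{m^{\prime }})-f(y/c_{m})|\rightarrow 0$. So (F2) gives
$c_{m}d(J)\rightarrow 0$ uniformly over intervals $J$ of length $\Delta $. In
the lattice case this is enough, as $I$ contains at most $\lceil |I|\rceil $
integers. Otherwise cut $I$ into at most $|I|/\Delta $ intervals of length
$\Delta $ and one shorter interval, to which each law gives mass at most
$(\Delta \sup f+o(1))/c_{m}$. Then
$\limsup \sup_{I}c_{m}d(I)/\lceil |I|\rceil \leq \Delta \sup f$, and $\Delta $
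is arbitrary.
\end{proof}

The next lemma is the basic estimate for the interval in (\ref{key}). For
$k\geq 1$ write
\begin{equation*}
\xi _{k}=M_{k}-M_{k-1}\quad \text{and}\quad Q_{k}(a)=Ew(\xi _{k},a).
\end{equation*}

\begin{lemma}
\label{incr}(i) If $a\geq 1$ and $P(M_{n}>a)\leq 1/2$, then
\begin{equation}
\sum_{k=1}^{n-1}Q_{k}(a)\leq CE[(M_{n}/a)\wedge 2].  \label{sumQ}
\end{equation}

(ii) For all $k\geq 1$ and $a>0$,
\begin{equation}
Q_{k}(a)\leq \frac{C}{k}\left( 1+\frac{c_{k}}{a}\right) .  \label{oneQ}
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $Z=\sum_{k=1}^{n}(\xi _{k}\wedge a)$. The terms with $k\leq T_{a}$
contribute at most $M_{n}\wedge 2a$. At time $T_{a}$ the walk is at its
maximum, so the sequence $(\xi _{k})$ starts afresh. By the strong Markov
property
\begin{equation*}
EZ\leq E(M_{n}\wedge 2a)+P(T_{a}<n)EZ,
\end{equation*}
and hence $EZ\leq 2E(M_{n}\wedge 2a)$. To allow for the rounding in $w$, note
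that
\begin{equation*}
aQ_{k}(a)\leq E(\xi _{k}\wedge a)+P(\xi _{k}>0).
\end{equation*}
If $\xi _{k}>0$ then $\xi _{k+1}=X_{k+1}^{+}$, so
$P(\xi _{k}>0)E(X^{+}\wedge 1)\leq E(\xi _{k+1}\wedge a)$, and
$E(X^{+}\wedge 1)>0$ because $\rho >0$. Thus
$a\sum_{k<n}Q_{k}(a)\leq CEZ$, which gives (\ref{sumQ}).

(ii) Reversing the order of the first $k$ steps shows that
\begin{equation*}
\xi _{k}=\Big(\min_{0\leq r<k}(S_{k}-S_{r})\Big)^{+}\overset{d}{=}
\Big(\min_{1\leq r\leq k}S_{r}\Big)^{+},
\end{equation*}
so $Q_{k}(a)$ is non-increasing in $k$. By (F1) there is a $K$ such that
$Kc_{k}\geq 1$ and $P(M_{k+1}>Kc_{k})\leq 1/2$ for all $k\geq 1$. Part (i)
now gives
\begin{equation*}
kQ_{k}(Kc_{k})\leq \sum_{i=1}^{k}Q_{i}(Kc_{k})\leq C.
\end{equation*}
Finally use $w(\ell ,a)\leq (1+b/a)w(\ell ,b)$ with $b=Kc_{k}$.
\end{proof}

For $k\geq 1$ and real $y$ put $\phi _{k}(y)=P(M_{k-1}\leq y<M_{k})$. This
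equals $P(T_{y}=k)$ if $y\geq 0$, and vanishes if $y<0$. The Markov property
gives
\begin{equation}
\phi _{m+k}(x)=E[\phi _{k}(x-S_{m});T_{x}>m],\quad x\geq 0.  \label{markov}
\end{equation}
Without the restriction $T_{x}>m$, the right-hand side is the probability that
$S_{m}$ falls in an independent random interval. Precisely, if $M^{\prime }$
is a copy of $M$ independent of $S$, then for real $z$
\begin{equation}
\psi _{m,k}(z):=E\phi _{k}(z-S_{m})=P\big(S_{m}\in (z-M_{k}^{\prime
},z-M_{k-1}^{\prime }]\big),  \label{psi}
\end{equation}
and the length of this interval has the law of $\xi _{k}$.

\begin{corollary}
\label{bound}(i) For all $n\geq 1$ and all real $y$ we have
$\phi _{n}(y)\leq C/n$.

(ii) If $m\rightarrow \infty $, $m^{\prime }/m\rightarrow 1$ and $k=O(m)$, then
\begin{equation*}
\sup_{z}|\psi _{m^{\prime },k}(z)-\psi _{m,k}(z)|=o(1/k).
\end{equation*}
\end{corollary}

\begin{proof}
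Condition on $M^{\prime }$ in (\ref{psi}) and apply Lemma \ref{llt}. This
gives
\begin{equation*}
\psi _{m,k}(z)\leq CQ_{k}(c_{m})\quad \text{and}\quad |\psi _{m^{\prime
},k}(z)-\psi _{m,k}(z)|\leq o(1)Q_{k}(c_{m}),
\end{equation*}
uniformly in $z$, so (ii) follows from (\ref{oneQ}). In (i) we may assume
$n\geq 2$ and $y\geq 0$. With $k=\lfloor n/2\rfloor $ and $m=n-k$,
(\ref{markov}) and (\ref{oneQ}) give $\phi _{n}(y)\leq \psi _{m,k}(y)\leq C/n$.
\end{proof}

We can now state the principle that turns tail estimates into local ones. It
is deduced from Corollary \ref{bound} in Section 4.

\begin{proposition}
\label{diff}Let $x=x(n)\geq 0$ and $b_{n}>0$ be sequences such that
\begin{equation*}
P(T_{x}>nt)/b_{n}\rightarrow \Psi (t)\quad \text{for every }t>0,
\end{equation*}
where $\Psi $ is finite and continuous on $(0,\infty )$. Then $\Psi $ is
differentiable at $1$, and
\begin{equation*}
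nP(T_{x}=n)/b_{n}\rightarrow -\Psi ^{\prime }(1).
\end{equation*}
\end{proposition}

\subsection{Some tail estimates}

We verify the hypothesis of Proposition \ref{diff} in regions $A$ and $B$. In
\cite{d} the first of these estimates is a corollary of the local theorem, so
we need a direct proof.

\begin{lemma}
\label{tailA}If $x/c_{n}\rightarrow 0$, then for every $t>0$
\begin{equation*}
g_{n}(t):=\frac{P(T_{x}>nt)}{U(x)P(T>n)}\rightarrow t^{-\rho }.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\mu (s)=E(T\wedge s)$ for $s\geq 0$. Since $T_{x}$ is the first ladder
time whose height exceeds $x$,
\begin{equation*}
E(T_{x}\wedge s)=\sum_{i\geq 0}E[\tau _{i+1}\wedge s-\tau _{i}\wedge
s;H_{i}\leq x]=\sum_{i\geq 0}E[\mu ((s-\tau _{i})^{+});H_{i}\leq x].
\end{equation*}
If the first ladder time after time $r$ has height at most $x$, then
$T_{x}>r$. Given the past at that ladder time, the expected number of ladder
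heights in $[0,x]$ from then on, including the current one, is at most $U(x)$.
Hence
\begin{equation}
\sum_{i\geq 0}P(\tau _{i}>r,H_{i}\leq x)\leq P(T_{x}>r)U(x).  \label{late}
\end{equation}
The last two displays show that, for $0<r<s$,
\begin{equation*}
\mu (s-r)P(T_{x}\leq r)\leq E(T_{x}\wedge s)/U(x)\leq \mu (s).
\end{equation*}
Take $s=nt$ and $r=\varepsilon nt$ with $0<\varepsilon <1$. By (F1),
$P(T_{x}\leq r)\rightarrow 1$. By (F3) and Karamata's theorem,
$\mu (nu)\sim nP(T>n)u^{1-\rho }/(1-\rho )$ for each $u>0$. Letting
$n\rightarrow \infty $ and then $\varepsilon \downarrow 0$, we obtain
\begin{equation*}
\int_{0}^{t}g_{n}(u)du=\frac{E(T_{x}\wedge nt)}{nU(x)P(T>n)}\rightarrow
\int_{0}^{t}u^{-\rho }du\quad \text{for every }t>0.
\end{equation*}
As $g_{n}$ is monotone, $g_{n}(t)$ lies between its averages over
$[t-\delta ,t]$ and $[t,t+\delta ]$. Let $n\rightarrow \infty $ and then
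$\delta \downarrow 0$.
\end{proof}

\begin{lemma}
\label{tailB}The function $G(y)=P(\overline{Y}\leq y)$ is continuous and
strictly positive on $(0,\infty )$. If $x/c_{n}\rightarrow y\in (0,\infty )$,
then for every $t>0$
\begin{equation}
P(T_{x}>nt)\rightarrow G(yt^{-\eta })=P(\sigma _{y}>t).  \label{G}
\end{equation}
\end{lemma}

\begin{proof}
Since $P(T_{x}>nt)=P(M_{\lfloor nt\rfloor }\leq x)$, (F1) gives the
convergence whenever $G$ is continuous at $yt^{-\eta }$. For two such values
$s<t$, Corollary \ref{bound}(i) gives
$0\leq G(ys^{-\eta })-G(yt^{-\eta })\leq C(t-s)/s$. So $G$ has no jumps in
$(0,\infty )$, and the convergence holds for all $t$. The equality in
(\ref{G}) follows from scaling and this continuity.

For positivity, choose an integer $N$ with $G(yN^{\eta })>\rho $. The event
$\{\sup_{t\leq 1/N}Y_{t}\leq y,\ Y_{1/N}\leq 0\}$ has probability at least
$G(yN^{\eta })-\rho $. Requiring it of the increments of $Y$ on $N$ successive
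intervals gives $G(y)\geq (G(yN^{\eta })-\rho )^{N}>0$.
\end{proof}

\section{Proof of Proposition \protect\ref{diff}}

\begin{proof}
Write $r_{n}(j)=n\phi _{n+j}(x)/b_{n}$, where the level $x=x(n)$ does not
change with $j$. We first show that
\begin{equation}
r_{n}(j)-r_{n}(0)\rightarrow 0\quad \text{for every integer sequence }
j=j(n)=o(n).  \label{slow}
\end{equation}
Fix $\varepsilon \in (0,1/4)$ and put
\begin{equation*}
l=\lfloor n/2\rfloor ,\qquad m=\lfloor \varepsilon n\rfloor ,\qquad
k=n-l-m\geq n/4.
\end{equation*}
For large $n$ we have $|j|<m$. We cut a path of length $n+j$ into pieces of
lengths $l$, $m+j$ and $k$, and ignore the barrier on the middle piece. That
is, we consider
\begin{equation*}
\Phi (j)=E[\phi _{k}(x-S_{l+m+j});T_{x}>l]=E[\psi _{m+j,k}(x-S_{l});T_{x}>l].
\end{equation*}
By (\ref{markov}) and Corollary \ref{bound}(i),
\begin{align*}
0\leq \Phi (j)-\phi _{n+j}(x)& =E[\phi _{k}(x-S_{l+m+j});l<T_{x}\leq l+m+j] \\
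& \leq \frac{C}{n}P(n/2<T_{x}\leq n/2+2\varepsilon n),
\end{align*}
where $C$ does not depend on $\varepsilon $. The same bound holds with $0$ in
place of $j$. By Corollary \ref{bound}(ii),
\begin{equation*}
|\Phi (j)-\Phi (0)|\leq o(1/n)P(T_{x}>n/2)=o(b_{n}/n).
\end{equation*}
Therefore
\begin{equation*}
\limsup_{n\rightarrow \infty }|r_{n}(j)-r_{n}(0)|\leq C\big(\Psi (1/2)-\Psi
(1/2+2\varepsilon )\big),
\end{equation*}
and (\ref{slow}) follows on letting $\varepsilon \downarrow 0$.

Now for $0<\delta <1$ put
\begin{equation*}
\omega (\delta )=\limsup_{n\rightarrow \infty }\max_{|j|\leq \delta
n}|r_{n}(j)-r_{n}(0)|.
\end{equation*}
Then $\omega (\delta )\rightarrow 0$ as $\delta \downarrow 0$, for otherwise
we could choose $n_{i}\uparrow \infty $ and $|j_{i}|\leq n_{i}/i$ contradicting
(\ref{slow}). The average of $r_{n}(j)$ over $0<j\leq \delta n$ is
\begin{equation*}
\frac{n}{\lfloor \delta n\rfloor }\cdot \frac{P(n<T_{x}\leq n+\delta n)}{b_{n}}
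\rightarrow \frac{\Psi (1)-\Psi (1+\delta )}{\delta }.
\end{equation*}
Likewise its average over $-\delta n<j\leq 0$ tends to
$(\Psi (1-\delta )-\Psi (1))/\delta $. So for either choice of sign
\begin{equation*}
\limsup_{n\rightarrow \infty }\left\vert r_{n}(0)+\frac{\Psi (1\pm \delta
)-\Psi (1)}{\pm \delta }\right\vert \leq \omega (\delta ).
\end{equation*}
Thus $r_{n}(0)$ is bounded. If $\lambda $ is any of its limit points, letting
$\delta \downarrow 0$ shows that $\Psi ^{\prime }(1)$ exists and equals
$-\lambda $. Hence $r_{n}(0)\rightarrow -\Psi ^{\prime }(1)$.
\end{proof}

\section{Proof of Theorem \protect\ref{main}}

\subsection{Proof when $x/c_{n}\rightarrow 0$}

\begin{proof}
By Lemma \ref{tailA}, Proposition \ref{diff} applies with $b_{n}=U(x)P(T>n)$
and $\Psi (t)=t^{-\rho }$. It gives
\begin{equation*}
P(T_{x}=n)\sim \rho U(x)P(T>n)/n=\rho U(x)n^{-\rho -1}L(n).
\end{equation*}
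As $U(0)=1$, the case $x=0$ reads $P(T=n)\sim \rho n^{-\rho -1}L(n)$, and
(\ref{tA}) follows.
\end{proof}

\subsection{Proof when $x/c_{n}$ is of order one}

\begin{proof}
Let $x/c_{n}\rightarrow y\in (0,\infty )$. By Lemma \ref{tailB}, Proposition
\ref{diff} applies with $b_{n}=1$ and $\Psi (t)=G(yt^{-\eta })$. So $G$ is
differentiable at $y$ and
\begin{equation*}
nP(T_{x}=n)\rightarrow \eta yG^{\prime }(y).
\end{equation*}
This holds for every $y>0$ and every sequence with $x/c_{n}\rightarrow y$.
By the usual subsequence argument, the limit is therefore continuous in $y$,
and $n\phi _{n}(yc_{n})$ converges to it uniformly on compact subsets of
$(0,\infty )$. Differentiating the equality in (\ref{G}) shows that
$\sigma _{y}$ has a continuous density, with $h_{y}(1)=\eta yG^{\prime }(y)$.

To get the ratio form (\ref{tB}) it remains to check that $h_{y}(1)>0$. If
$\alpha \rho =1$ this is part of (F4). If $\alpha \rho <1$, we note that for
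$b\geq 0$
\begin{equation}
\phi _{n}(x)\geq P(M_{n-1}\leq x,\ S_{n-1}\geq -b)\overline{F}(x+b).
\label{lower}
\end{equation}
With $x=yc_{n}$ and $b=Kc_{n}$, this and (F4) give
\begin{equation*}
h_{y}(1)\geq \big(G(y)-P(Y_{1}<-K)\big)\kappa (y+K)^{-\alpha },
\end{equation*}
which is positive for large $K$ because $G(y)>0$.
\end{proof}

\subsection{Proof when $x/c_{n}\rightarrow \infty $}

\begin{proof}
Let $a\geq 1$ and $I=(u,v]$. The set $I\cap (a,\infty )$ is covered by
$\lceil |I|\rceil $ intervals $(y,y+1]$ with $y\geq a$. So (\ref{H}), together
with the trivial bound $\overline{F}(a)$, gives
\begin{equation}
P(X\in I,X>a)\leq C\overline{F}(a)w(|I|,a).  \label{jump}
\end{equation}
Define
\begin{equation*}
R_{n}=\sup \{\phi _{k}(y)/\overline{F}(y):1\leq k\leq n,\ y\geq 0\},
\end{equation*}
so that $R_{1}=1$. Take $n\geq 2$, $0<\delta \leq 1/4$, and any $x$ with
$a:=\delta x\geq 1$. Write $\nu =T_{a}$. On the event $\{T_{x}=n\}$ we have
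$\nu \leq n$, and we divide this event into three parts.

\begin{enumerate}
\item $\nu =n$. Then $S_{n-1}\leq a$, so $X_{n}>x-a$. This part has
probability at most $\overline{F}(x-a)$.

\item $\nu <n$ and $X_{\nu }>a$. Suppose $\nu =i$, put $k=n-i$, and let
$M^{\prime }$ be the running maximum of $(S_{i+r}-S_{i},r\geq 0)$. Then
$T_{x}=n$ forces
\begin{equation*}
X_{i}\in (x-S_{i-1}-M_{k}^{\prime },\ x-S_{i-1}-M_{k-1}^{\prime }].
\end{equation*}
For fixed $i$ this interval is independent of $X_{i}$, and its length has the
law of $\xi _{k}$. By (\ref{jump}) and summation over $i$, this part has
probability at most $C\overline{F}(a)\sum_{k=1}^{n-1}Q_{k}(a)$.

\item $\nu <n$ and $X_{\nu }\leq a$. Then $S_{\nu }\leq 2a\leq x/2$. By the
Markov property at $\nu $, this part has probability at most
\begin{equation*}
E[\phi _{n-\nu }(x-S_{\nu });\nu <n,S_{\nu }\leq x/2]\leq P(M_{n}>a)R_{n-1}
\overline{F}(x/2).
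\end{equation*}
\end{enumerate}

\noindent Adding the three bounds gives
\begin{equation}
\phi _{n}(x)\leq \overline{F}((1-\delta )x)+C\overline{F}(\delta
x)\sum_{k=1}^{n-1}Q_{k}(\delta x)+R_{n-1}P(M_{n}>\delta x)\overline{F}(x/2).
\label{rec}
\end{equation}

We use (\ref{rec}) twice, first with $\delta =1/4$ to show that $R_{n}$ is
bounded. By (F4), $\Lambda =\sup_{y\geq 0}\overline{F}(y/4)/\overline{F}(y)$
lies in $[1,\infty )$. By (F1) we can fix $K$ so that, for all $n\geq 1$,
\begin{equation*}
Kc_{n}\geq 4\quad \text{and}\quad P(M_{n}>Kc_{n}/4)\leq 1/(2\Lambda ).
\end{equation*}
If $x\geq Kc_{n}$, then (\ref{rec}) and (\ref{sumQ}) give
$\phi _{n}(x)\leq (C+R_{n-1}/2)\overline{F}(x)$. If $0\leq x<Kc_{n}$, then
Corollary \ref{bound}(i) and (F4) give
\begin{equation*}
\phi _{n}(x)\leq C/n\leq C\overline{F}(Kc_{n})\leq C\overline{F}(x).
\end{equation*}
So there is a constant $C_{0}\geq 1$ with
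$R_{n}\leq \max (R_{n-1},C_{0}+R_{n-1}/2)$ for all $n\geq 2$. By induction,
$R_{n}\leq 2C_{0}$ for all $n$.

Now fix any $\delta \in (0,1/4]$ and let $x/c_{n}\rightarrow \infty $, so that
$M_{n}/x$ and $S_{n-1}/x$ tend to $0$ in probability. The sum in (\ref{rec})
tends to $0$, by (\ref{sumQ}) and bounded convergence, and so does
$R_{n-1}P(M_{n}>\delta x)$. Since $\overline{F}$ is regularly varying, the last
two terms of (\ref{rec}) are $o(\overline{F}(x))$. Using (\ref{lower}) with
$b=\delta x$ for the lower bound, we conclude that
\begin{equation*}
(1+\delta )^{-\alpha }\leq \liminf_{n\rightarrow \infty }\frac{\phi _{n}(x)}
{\overline{F}(x)}\leq \limsup_{n\rightarrow \infty }\frac{\phi _{n}(x)}
{\overline{F}(x)}\leq (1-\delta )^{-\alpha }.
\end{equation*}
Letting $\delta \downarrow 0$ proves (\ref{tC}).
\end{proof}

\begin{remark}
Under the hypotheses of (C), the proof also gives the global bound
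$P(T_{x}=n)\leq C\min (n^{-1},\overline{F}(x))$ for all $n\geq 1$ and
$x\geq 0$.
\end{remark}

\end{document}
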